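# A short proof of the Lagarias–Rhoades theorem on polyharmonic Maass forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Rhoades showed that the polyharmonic Maass forms for $\mathrm{PSL}_2(\mathbb Z)$ are spanned by holomorphic cusp forms and Taylor coefficients of Eisenstein series. We give a short proof for all even weights and all integral and half-integral depths, including their "ramp" and "tower" relations. The idea is to weaken moderate growth to a condition that the $\xi$-operator preserves by one integration by parts. The proof uses no Whittaker functions, elliptic estimates or spectral theory.

## 1. The theorem

Write $z=x+iy\in\mathbb H$ and $q=e^{2\pi iz}$, and let $\kappa$ be an even integer. A smooth function $f$ on $\mathbb H$ has *weight* $\kappa$ if $f(\gamma z)=(cz+d)^\kappa f(z)$ for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$. It has *moderate growth* if $f=O(y^N)$ for some $N$ as $y\to\infty$, uniformly in $x$. Let $M_\kappa$ and $S_\kappa$ be the spaces of holomorphic modular forms and cusp forms. On functions of weight $\kappa$ put
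$$
\Delta=y^2(\partial_x^2+\partial_y^2)-i\kappa y(\partial_x+i\partial_y),\qquad \xi f=2iy^\kappa\,\overline{\partial_{\bar z}f}.
$$
The operator $\xi$ is conjugate-linear. Differentiating the transformation law shows that $\xi f$ has weight $2-\kappa$, and
$$
\xi^2f=4y^{2-\kappa}\partial_z(y^\kappa\partial_{\bar z}f)=\Delta f .
$$

For an integer $m\ge0$, let $V_\kappa^m$ be the space of functions of weight $\kappa$ and moderate growth with $\Delta^mf=0$. Define $V_\kappa^{m+1/2}$ in the same way by the condition $\Delta^mf\in M_\kappa$. Nothing is assumed about the growth of the derivatives of $f$.

With $w=s+\kappa/2$ and $\operatorname{Re}w>1$, the Eisenstein series and its double completion are
$$
E_\kappa(z,s)=\frac12\sum_{(c,d)\in\mathbb Z^2\setminus\{0\}}\frac{y^s}{(cz+d)^\kappa|cz+d|^{2s}},\qquad
\mathcal E_\kappa(z,s)=w(w-1)\,\pi^{-w}\,\Gamma\!\left(w+\tfrac{|\kappa|}2\right)E_\kappa(z,s).
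$$
The function $\mathcal E_\kappa$ extends to an entire function of $s$ (Lemma 2).

Fix an even $k\ge2$. We treat the weights $k$ and $2-k$ together, which covers all even weights. Write
$$
\mathcal E_{2-k}(z,s)=\sum_{n\ge0}F_n(z)s^n,\qquad \mathcal E_k(z,s)=\sum_{n\ge0}G_n(z)s^n,
$$
and set
$$
\widetilde F_n=(-1)^n\sum_{\ell=0}^n\binom{n+\ell}{n}\frac{F_{n-\ell}}{(k-1)^\ell},\qquad
\widetilde G_n=\sum_{\ell=0}^n(-1)^\ell\binom{n+\ell}{n}\frac{G_{n-\ell}}{(k-1)^\ell},
$$
with $\widetilde F_{-1}=\widetilde G_{-1}=0$.

**Theorem** (Lagarias–Rhoades [LR]). *Let $m\ge1$ be an integer.*

*(i) If $k=2$, then $G_0=0$, $V_2^{1/2}=0$, and*
$$
V_0^{m-1/2}=V_0^m=\bigoplus_{n=0}^{m-1}\mathbb CF_n,\qquad
V_2^m=V_2^{m+1/2}=\bigoplus_{n=1}^{m}\mathbb CG_n .
$$

*(ii) If $k\ge4$, then $V_{2-k}^{1/2}=0$, and*
$$
V_k^{m-1/2}=V_k^m=S_k\oplus\bigoplus_{n=0}^{m-1}\mathbb CG_n,\qquad
V_{2-k}^m=V_{2-k}^{m+1/2}=\bigoplus_{n=0}^{m-1}\mathbb CF_n .
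$$
*In (i) and (ii), each of the listed sets of $m$ Taylor coefficients is linearly independent.*

*(iii) For all even $k\ge2$ and all $n\ge0$,*
$$
\xi\widetilde F_n=\widetilde G_n,\qquad \xi\widetilde G_n=(k-1)\widetilde F_{n-1}.
$$
*Hence $\Delta\widetilde F_n=(k-1)\widetilde F_{n-1}$ and $\Delta\widetilde G_n=(k-1)\widetilde G_{n-1}$.*

These are Theorems 1.1, 1.2, 1.3, 2.2 and 2.3 of [LR], in the numbering of the arXiv version. Their Proposition 1.4, that $\Delta V_k^2=\mathbb CG_0$ for $k\ge4$, follows at once.

*Normalizations.* We use the completion of [LR, §2]. The introduction of [LR] has $\Gamma(s+1)$ in place of $\Gamma(s+2)$ in weight 2. This divides $\mathcal E_2$ by $1+s$ and does not affect (i). In (iii), misprinted signs and indices of [LR, Theorem 2.3] are corrected to agree with the proof given there.

## 2. Earlier proofs and what is new

Lagarias and Rhoades argue by descent on the depth. The main obstacle is that a bound for $f$ does not obviously give a bound for $\xi f$ or $\Delta f$. To overcome it, they expand $f$ in derivatives of Whittaker functions with respect to the index and compute $\xi$ term by term [LR, §§4–5]. The necessary asymptotics are proved in a companion paper with Andersen [ALR, Appendix A]. They then use the Bruinier–Funke pairing on harmonic weak Maass forms [BF] to show that cusp forms do not lift [LR, §6]. Matsusaka's extension to forms of exponential growth [M] uses the same Whittaker expansions.

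The general theory of automorphic forms offers another route. Bounds for derivatives follow from Harish-Chandra's theorem that an automorphic form equals its convolution with a suitable test function (see [B]). That automorphic forms are spanned by cusp forms and Laurent coefficients of Eisenstein series is a theorem of Franke [F]. Hegde [H] recently gave a direct proof of Franke's theorem in weight 0 and level one, for every eigenvalue. He assumes bounds on all derivatives, quotes finite-dimensionality and approximation by the constant term from [B], and then counts dimensions with a symplectic form on constant terms.

The present proof is simpler in two ways.

1. **No derivative of the unknown form is estimated.** We work in a larger space of *tame* functions, which is visibly stable under $\xi$, and in which the descent still works. Lemma 1 replaces §§4–6 of [LR] and the results of [ALR] on which they rest. Only holomorphic functions are expanded in Fourier series.
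2. **The modified bases are single Taylor coefficients**, given by formula (5). Part (iii) then takes one line, in place of the recursions and connection equations of [LR, §§8.2 and 9].

The descent and the role of non-liftability are due to Lagarias and Rhoades. The Stokes computation in Lemma 1(c) is the one behind the pairing of [BF]. Tameness is modelled on Schwartz's tempered distributions. Lemma 2 is classical, and we include its proof by the theta method of Riemann, Epstein and Hecke.

The only facts we quote about modular forms are the following [S, Ch. VII, §3.2]:
$$
M_\kappa=0\quad(\kappa<0),\qquad M_0=\mathbb C,\qquad M_2=0. \tag{1}
$$
The classical value of $\dim S_k$, repeated in [LR, Theorem 2.2], is in the same place.

## 3. Tame functions

Double integrals are over the cylinder $\mathbb H/\mathbb Z$ with measure $dx\,dy$, unless another domain is shown.

A *test family* is a family $(\varphi_T)_{T\ge1}$ of smooth functions on $\mathbb H/\mathbb Z$ such that $\varphi_T$ is supported in $T\le y\le T+1$ and, for each fixed $a,b\ge0$ and $\alpha<2\pi$,
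$$
\sup|\partial_x^a\partial_y^b\varphi_T|=O(e^{-\alpha T}).
$$
A smooth function $f$ on $\mathbb H/\mathbb Z$ is *tame* if $\iint f\varphi_T\to0$ as $T\to\infty$ for every test family. Functions of moderate growth are clearly tame. Let $A_\kappa$ be the vector space of tame functions of weight $\kappa$.

**Lemma 1.** *Let $f\in A_\kappa$.*

*(a) $\xi f\in A_{2-\kappa}$.*

*(b) If $\xi f=0$, then $f\in M_\kappa$.*

*(c) If $\xi f\in S_{2-\kappa}$, then $\xi f=0$.*

*Proof.* (a) If $\varphi_T$ is a test family, so is $\varphi_T^*=2i\,\partial_{\bar z}(y^\kappa\overline{\varphi_T})$. Integration by parts gives
$$
\iint(\xi f)\,\varphi_T=\overline{\iint f\varphi_T^*}\longrightarrow0 .
$$

For (b) and (c) we use one observation. If $g=\sum_{n\ge1}b_nq^n$ is holomorphic on $\mathbb H$, then
$$
\lim_{y\to\infty}\int_{-1/2}^{1/2}(fg)(x+iy)\,dx=0\quad\text{whenever this limit exists in }\mathbb C. \tag{2}
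$$
Indeed, take a smooth $\rho\ge0$ supported in $[0,1]$ with $\int\rho=1$. The function $g$ and all its derivatives are $O(e^{-2\pi y})$, so $\varphi_T=\rho(y-T)g(z)$ is a test family. The integral $\iint f\varphi_T$ therefore tends to $0$. It also tends to the limit in (2).

(b) Here $f$ is holomorphic and periodic, so $f=\sum_{n\in\mathbb Z}a_nq^n$. For $g=q^n$ with $n\ge1$, the integral in (2) equals $a_{-n}$ for every $y$. Hence $a_{-n}=0$.

(c) Take $g=\xi f$. Since $fg$ has weight 2, the form $fg\,dz$ is invariant under $\mathrm{SL}_2(\mathbb Z)$. Since $g$ is holomorphic,
$$
d(fg\,dz)=2i\,g\,\partial_{\bar z}f\;dx\wedge dy=-|g|^2y^{-\kappa}\,dx\wedge dy .
$$
Apply Stokes' theorem on $\mathcal F_Y=\{|x|\le\frac12,\ |z|\ge1,\ y\le Y\}$, where $Y>1$. By invariance, the two vertical sides cancel, and so do the two halves of the arc. Thus
$$
\int_{-1/2}^{1/2}(fg)(x+iY)\,dx=\iint_{\mathcal F_Y}|g|^2y^{-\kappa}.
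$$
The right side converges as $Y\to\infty$, because $g$ is a cusp form. By (2) its limit is $0$, so $g=0$. ∎

## 4. The Eisenstein series

**Lemma 2.** *The function $\mathcal E_\kappa$ extends to a smooth function on $\mathbb H\times\mathbb C$ that is entire in $s$. It has weight $\kappa$, and it has moderate growth locally uniformly in $s$. Moreover,*
$$
\mathcal E_\kappa(z,s)=\mathcal E_\kappa(z,1-\kappa-s),\qquad \mathcal E_0(z,0)=\tfrac12 .
$$

*Proof.* Put $r=|\kappa|$. For $\omega\in\mathbb C$, let $p(\omega)=\bar\omega^{\,r}$ if $\kappa\ge0$ and $p(\omega)=\omega^r$ if $\kappa<0$. Set
$$
\psi(\omega)=\pi^{r/2}p(\omega)e^{-\pi|\omega|^2},\qquad
\Lambda=y^{-1/2}(\mathbb Zz+\mathbb Z),\qquad
\theta(t)=\sum_{0\ne\omega\in\Lambda}\psi(t\omega).
$$
For $\operatorname{Re}w>1$, Euler's integral gives
$$
\int_0^\infty\psi(t\omega)\,t^{2w-1}dt=\tfrac12\pi^{-w}\Gamma\!\left(w+\tfrac r2\right)\omega^{-\kappa}|\omega|^{-2s}.
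$$
Summing over $\omega$, we get $\mathcal E_\kappa=w(w-1)y^{-\kappa/2}\int_0^\infty\theta(t)t^{2w-1}dt$.

Use the Fourier kernel $e^{2\pi i\operatorname{Im}(\omega\bar\eta)}=e^{\pi(\omega\bar\eta-\bar\omega\eta)}$ on $\mathbb C$. The lattice $\Lambda$ has covolume 1, so it is self-dual for this kernel. The Gaussian $e^{-\pi|\omega|^2}$ is its own transform. Differentiating that identity $r$ times in $\eta$ or in $\bar\eta$ gives $\widehat\psi=\psi$, since $r$ is even. By Poisson summation,
$$
\theta(1/t)+\psi(0)=t^2\bigl(\theta(t)+\psi(0)\bigr).
$$
Here $\psi(0)=1$ if $\kappa=0$, and $\psi(0)=0$ otherwise. Substituting $t\mapsto1/t$ in the integral over $(0,1)$ yields
$$
\mathcal E_\kappa(z,s)=\frac{\psi(0)}2+w(w-1)\,y^{-\kappa/2}\int_1^\infty\theta(t)\left(t^{2w-1}+t^{1-2w}\right)dt. \tag{3}
$$

By Gaussian decay, the sum and integral in (3) converge with all derivatives, locally uniformly on $\mathbb H\times\mathbb C$. This gives the continuation, which inherits the weight from the defining series. The symmetry $w\mapsto1-w$ and the value $\mathcal E_0(z,0)=\frac12$ can be read off from (3).

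Finally, let $|x|\le\frac12$ and $y\ge1$, so that $|cz+d|^2\ge(c^2+d^2)/2$. For every $N\ge2$ we have $\psi(\omega)=O(|\omega|^{-2N})$, and hence $\theta(t)=O(y^Nt^{-2N})$. Taking $N>|w|+1$ in (3) gives moderate growth, locally uniformly in $s$. ∎

By Cauchy's formula in $s$, the functions $F_n$ and $G_n$ are smooth, have moderate growth, and have weights $2-k$ and $k$ respectively.

**Proof of (iii).** From now on $s$ is real. Put $\mu=cz+d$ and $v=y/|\mu|^2$. Then $\partial_{\bar z}v=\frac i2\bar\mu^{-2}$, so in weight $\kappa$ we have $\xi(\mu^{-\kappa}v^s)=s\,\mu^{\kappa-2}v^{s+\kappa-1}$. Summing over $(c,d)$ gives, for large $s$,
$$
\xi E_\kappa(z,s)=s\,E_{2-\kappa}(z,s+\kappa-1).
$$
Using the functional equation, define
$$
G(s)=\mathcal E_k(z,s),\qquad F(s)=\mathcal E_{2-k}(z,s+k-1)=\mathcal E_{2-k}(z,-s).
$$
The series $\mathcal E_k(z,s)$ and $\mathcal E_{2-k}(z,s+k-1)$ have the same $w=s+k/2$. Their gamma factors are $\Gamma(s+k)$ and $\Gamma(s+k-1)$. Hence
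$$
\xi F(s)=G(s),\qquad \xi G(s)=s(s+k-1)F(s). \tag{4}
$$
These identities hold for large $s$, and so for all real $s$ by real-analyticity.

Let $h(s)=1+s/(k-1)$, and let $[s^n]$ denote the $n$th Taylor coefficient at $0$. This operation commutes with $\xi$, because $s$ is real. By the binomial series,
$$
\widetilde F_n=[s^n]\,\frac{F(s)}{h(s)^{n+1}},\qquad \widetilde G_n=[s^n]\,\frac{G(s)}{h(s)^{n+1}}. \tag{5}
$$
Since $s(s+k-1)=(k-1)\,s\,h(s)$, the identities (4) give
$$
\xi\widetilde F_n=\widetilde G_n,\qquad
\xi\widetilde G_n=(k-1)\,[s^n]\,\frac{sF(s)}{h(s)^{n}}=(k-1)\widetilde F_{n-1}.
$$
The formulas for $\Delta=\xi^2$ follow. ∎

## 5. Proof of (i) and (ii)

If $k=2$, then $F_0=\frac12$, and so $G_0=\xi F_0=0$. If $k\ge4$, then $G_0$ is a nonzero multiple of the holomorphic series $E_k(z,0)$, which tends to $\zeta(k)\ne0$ at the cusp. In that case $M_k=S_k\oplus\mathbb CG_0$.

Let $u_0,u_1,u_2,\dots$ be the sequence
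$$
\widetilde F_0,\ \widetilde G_1,\ \widetilde F_1,\ \widetilde G_2,\ \dots\quad(k=2),\qquad\qquad
\widetilde G_0,\ \widetilde F_0,\ \widetilde G_1,\ \widetilde F_1,\ \dots\quad(k\ge4).
$$
By (iii), we may rescale its terms by positive constants so that $\xi u_0=0$ and $\xi u_{j+1}=u_j$.

By Lemma 1(a), $\xi$ acts on $A=A_k\oplus A_{2-k}$, exchanging the two summands. We claim that, on $A$,
$$
\ker\xi^n=S_k\oplus\mathbb Cu_0\oplus\dots\oplus\mathbb Cu_{n-1}\qquad(n\ge1). \tag{6}
$$
The right side lies in the kernel. The $u_j$ are linearly independent modulo $S_k$, because $u_0\notin S_k$ and, for $j\ge1$, the operator $\xi^j$ kills $S_k,u_0,\dots,u_{j-1}$ but not $u_j$.

We prove the reverse inclusion by induction. By Lemma 1(b) and (1),
$$
\ker\xi=M_k\oplus M_{2-k}=S_k\oplus\mathbb Cu_0,
$$
which is the case $n=1$. Assume (6) for $n$, and let $f\in A$ satisfy $\xi^{n+1}f=0$. Then $\xi f=g+\sum_{j<n}c_ju_j$ for some $g\in S_k$ and $c_j\in\mathbb C$. The element
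$$
f'=f-\sum_{j<n}\overline{c_j}\,u_{j+1}
$$
satisfies $\xi f'=g$. Lemma 1(c), applied to the component of $f'$ of weight $2-k$, gives $g=0$. Therefore $f'\in\ker\xi=S_k\oplus\mathbb Cu_0$, and (6) holds for $n+1$.

Every element of $V_\kappa^{n/2}$ is tame and is killed by $\xi^n$. Conversely, everything on the right of (6) has moderate growth, is killed by $\xi^n$, and is mapped into $M_k\oplus M_{2-k}$ by $\xi^{n-1}$. Hence
$$
V_k^{n/2}\oplus V_{2-k}^{n/2}=S_k\oplus\mathbb Cu_0\oplus\dots\oplus\mathbb Cu_{n-1}\qquad(n\ge1).
$$
The passage from $F_n,G_n$ to $\widetilde F_n,\widetilde G_n$ is triangular with diagonal entries $\pm1$. Separating the two weights therefore gives (i) and (ii). ∎

**Remark.** Any smooth periodic function that is $O(e^{\beta y})$ for some $\beta<2\pi$ is tame. So the same proof shows that the spaces $V_\kappa^{n/2}$ do not change if moderate growth is relaxed to such a bound. The modular invariant $j$ shows that $\beta=2\pi$ cannot be allowed in general.
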